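\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\mca}{\mathcal{A}}
\newcommand{\mcc}{\mathcal{C}}
\newcommand{\mck}{\mathcal{K}}
\newcommand{\mcp}{\mathcal{P}}
\newcommand{\mcr}{\mathcal{R}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Real}{Re}

\title[Several zeros of an optimal approximant]{Several zeros of an optimal polynomial approximant: sharp asymptotics and Blaschke conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

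\begin{abstract}
B\'en\'eteau, Khavinson, Liaw, Seco and Simanek determined how close to the origin one zero of an optimal polynomial approximant can lie. We treat the same problem for $k$ zeros. In the Bergman-type and Dirichlet-type spaces with weights of order $n^{-\gamma}$, $\gamma>0$, the smallest possible product of $k$ zeros is comparable to $k^{-\gamma/2}\log k$, and the smallest disk about the origin that can hold $k$ zeros has radius $1-(\frac\gamma2\log k-\log\log k+O(1))/k$. We also characterize the weights for which the zeros satisfy a uniform Blaschke condition.
\end{abstract}

\maketitle

\section{Introduction}

Let $\omega=\{\omega_n\}_{n\geq0}$ be a positive sequence with
\begin{equation}\label{ratio}
\omega_0=1,\qquad\qquad \omega_n/\omega_{n+1}\to1,
\end{equation}
and let $H^2_\omega$ be the Hilbert space of functions $f=\sum f_nz^n$ on the unit disk $\bbD$ with norm $\|f\|^2=\sum\omega_n|f_n|^2$. The principal examples are the Dirichlet-type spaces $D_\alpha$, with $\omega_n=(n+1)^\alpha$, and the Bergman-type spaces $\mca^2_\beta$, $\beta>-1$, with $\omega_n=\binom{n+\beta+1}{n}^{-1}$. For $\gamma>0$ we call $D_{-\gamma}$ and $\mca^2_{\gamma-1}$ the \emph{standard spaces of exponent $\gamma$}. In both, $\omega_n$ is comparable to $(n+1)^{-\gamma}$, and for $\gamma=1$ both are the classical Bergman space.

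Write $\mcp_n$ for the polynomials of degree at most $n$. Given $f\in H^2_\omega$ with $f(0)\ne0$, the \emph{optimal approximant} of order $n$ to $1/f$ is the $p\in\mcp_n$ for which $\|pf-1\|$ is least. These polynomials were introduced into the study of cyclicity in \cite{BCLSS}, and they are multiples of weighted reproducing kernels \cite{BKLSS}. See \cite{BC} for a survey.

It was observed in \cite{BKLSS} that optimal approximants in $D_\alpha$, $\alpha<0$, can vanish in $\bbD$. B\'en\'eteau, Khavinson, Liaw, Seco and Simanek \cite{Jacobi} then proved that the infimum of the moduli of all zeros is $2/\|\mathcal J_\omega\|$, for a Jacobi matrix $\mathcal J_\omega$ built from the weight. This number is $1$ if $\omega$ is nondecreasing, and it is less than $1$ if $\omega_n<\omega_m/4$ for some $n>m\geq1$. It equals $2\sqrt{\beta+2}/(\beta+3)$ in $\mca^2_\beta$, and it is at least $(3/2)^{\alpha/2}$ in $D_\alpha$, $\alpha<0$. The minimal zero problem has since been studied in $\ell^p_A$ \cite{CRS}, in $H^p$ \cite{Hp}, and on the bidisk \cite{BFP,NS}.

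The method of \cite{Jacobi} absorbs all zeros but one into $f$, so it does not see how different zeros interact. In \cite[Section 8.5]{Jacobi} the authors ask which configurations of several zeros occur for decreasing weights, and they give approximants of the form $a+bz^k$ with $k$ zeros in $\bbD$. We know of no later progress on this problem. It suggests the following questions.

\begin{itemize}
\item[(i)] How small can a disk about the origin be if it contains $k$ zeros of one optimal approximant?
\item[(ii)] How small can the product of $k$ zeros of one optimal approximant be?
\item[(iii)] For which $\omega$ do the zeros in $\bbD$ satisfy a Blaschke condition uniformly in $f$ and $n$?
\end{itemize}

We answer (i) and (ii) in every standard space, with upper and lower bounds that match up to a constant factor in the product, and we answer (iii) for all weights. Section \ref{s-EP} contains the statements. In Section \ref{s-tools} we give a criterion for a finite set to be the zero set of an approximant, and in Section \ref{s-general} we settle (iii). The lower bound in (i) and (ii) is proved in Section \ref{s-lower}, by means of a Cauchy transform. Section \ref{s-upper} constructs approximants that achieve it. Section \ref{s-remarks} lists what remains open.

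\section{An Extremal Problem for Several Zeros}\label{s-EP}

List the zeros of an optimal approximant, with multiplicity, so that $|z_1|\le|z_2|\le\cdots$. Define
\[
\rho_k=\inf|z_k|,\qquad\qquad\Lambda_k=\inf|z_1z_2\cdots z_k|,
\]
the infima being taken over all optimal approximants in $H^2_\omega$ with at least $k$ zeros. Then $\rho_1^k\le\Lambda_k\le\rho_k^k$, and $\rho_1=\Lambda_1>0$ is the quantity found in \cite{Jacobi}. Our main result is the following.

\begin{theorem}\label{main}
In a standard space of exponent $\gamma>0$ there are constants $c,C>0$ such that
\[
c\,\frac{\log k}{k^{\gamma/2}}\le\Lambda_k\le\rho_k^k\le C\,\frac{\log k}{k^{\gamma/2}},\qquad k\ge2.
\]
\end{theorem}

Taking $k$-th roots, and then inverting the resulting relation between $k$ and $\rho_k$, we obtain two equivalent forms of the answer to (i).

\begin{corollary}
In a standard space of exponent $\gamma$,
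\[
\rho_k=1-\frac{\frac\gamma2\log k-\log\log k+O(1)}{k},\qquad k\to\infty.
\]
As $r\to1$, the largest number of zeros that an optimal approximant can have in $\{|z|\le r\}$ is
\[
\frac1{1-r}\left(\frac\gamma2\log\frac1{1-r}+\Big(\frac\gamma2-1\Big)\log\log\frac1{1-r}+O(1)\right).
\]
\end{corollary}

\noindent\textit{Remark.} The lower bounds supplied by \cite{Jacobi} are $\rho_k\ge\rho_1$ and $\Lambda_k\ge\rho_1^k$. In the other direction, an approximant $a+bz^k$ satisfies
\[
\Big|\frac ba\Big|=\frac{|\langle f,z^kf\rangle|}{\|z^kf\|^2}\le\sup_{n\ge k}\sqrt{\frac{\omega_n}{\omega_{n+k}}}\le2^{\gamma/2}
\]
in a standard space. Hence the examples in \cite[Section 8.5]{Jacobi} cannot give more than $\rho_k\le1-c/k$, and they do not show that $\Lambda_k\to0$.

\smallskip

For arbitrary weights we have the next theorem. When $K=1$ it says that no zero lies in $\bbD$, as in \cite[Theorem 2.1(B)]{Jacobi}.

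\begin{theorem}\label{general}
Let $\omega$ satisfy \eqref{ratio}, and put $K=\sup\{\omega_m/\omega_n:1\le m\le n\}$.
\begin{itemize}
\item[(A)] If $K<\infty$, then $\Lambda_k\ge K^{-1/2}$ for every $k$.
\item[(B)] If $K=\infty$, then $\inf_k\Lambda_k=0$.
\end{itemize}
\end{theorem}

We will use the usual orthogonality relations. Since $1$ is orthogonal to every multiple of $z$, a nonzero $p\in\mcp_n$ is a constant multiple of the optimal approximant of order $n$ to $1/f$ if and only if
\begin{equation}\label{orth}
\langle zqf,pf\rangle=0\qquad\text{for all }q\in\mcp_{n-1}.
\end{equation}
In that case $p(0)\neq0$, and $p$ minimizes $\|qf\|$ among the $q\in\mcp_n$ with $q(0)=p(0)$.

\section{Prescribing Zeros}\label{s-tools}

Let $\sigma$ be normalized arc length on the unit circle $\bbT$. For a function $X$ on $\bbT$, put
\[
X_+(z)=\sum_{j\ge0}\widehat X(j)z^j,\qquad \mcr X=\Real\big(2X_+-\widehat X(0)\big),\qquad\|X\|_W=\sum_{j}|\widehat X(j)|.
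\]
If $\widehat X(0)$ is real, then $\mcr X$ is the only real function on $\bbT$ with $(\mcr X)_+=X_+$. For a polynomial $g=\sum g_lz^l$, define
\[
A_g(\zeta)=\sum_{l\ge j\ge0}\omega_j\,g_l\overline{g_j}\,\zeta^{l-j}.
\]
If $g(\zeta)=0$, then $A_g(\zeta)=\langle zg/(z-\zeta),g\rangle$.

\begin{lemma}\label{realize}
Let $g$ be a polynomial and let $Z\subset\bbD\setminus\{0\}$ be a set of $k$ distinct zeros of $g$. Suppose that $M$ is holomorphic on a neighborhood of $\overline\bbD$, that $M(0)$ is real, that $\mcr M>0$ on $\bbT$, and that $A_g+M=0$ on $Z$. Then $Z$ is the zero set of the optimal approximant of order $k$ to $1/f$, for some polynomial $f$ with $f(0)\ne0$.
\end{lemma}

\begin{proof}
Let $p=\prod_{\zeta\in Z}(z-\zeta)$. For real continuous $\tau$ on $\bbT$ put
\[
L\tau=\Big(\int\frac{\xi}{\xi-\zeta}\,|p(\xi)|^2\tau(\xi)\,d\sigma(\xi)\Big)_{\zeta\in Z}\in\bbC^k.
\]
Then $L$ maps the real trigonometric polynomials onto $\bbC^k$. Otherwise some nontrivial sum $\sum c_\zeta\,\xi/(\xi-\zeta)$ would have zero real part on $\bbT$. Being holomorphic outside $\bbD$, it would be constant, although it has a pole. Fix a real-linear right inverse $L'$ with values in the real trigonometric polynomials.

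We have $L(\mcr M/|p|^2)=(M(\zeta))_\zeta$. Approximating uniformly and correcting with $L'$, we find a strictly positive trigonometric polynomial $\tau$ with $L\tau=(M(\zeta))_\zeta$. For $y$ in a small closed ball about $0\in\bbC^k$, the Fej\'er--Riesz theorem gives $\tau+L'y=|h_y|^2$, where $h_y$ is an outer polynomial with $h_y(0)>0$. It has bounded degree and depends continuously on $y$. Put
\[
f=g/p+\varepsilon_N+\omega_N^{-1/2}z^Nh_y,
\]
where $\varepsilon_N\to0$ is chosen so that $f(0)\ne0$. By \eqref{ratio}, as $N\to\infty$,
\[
\Big(\Big\langle \frac{zp}{z-\zeta}f,\,pf\Big\rangle\Big)_{\zeta\in Z}\longrightarrow(A_g(\zeta))_\zeta+L(\tau+L'y)=y
\]
uniformly in $y$. By Brouwer's theorem, for large $N$ the left side vanishes for some $y$. The polynomials $p/(z-\zeta)$ span $\mcp_{k-1}$, so \eqref{orth} holds.
\end{proof}

We will apply this to $g=G+E$, where the degree of $G$ is less than the order of vanishing of $E$ at $0$. If $g(\zeta)=0$ and $\zeta\ne0$, then
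\begin{equation}\label{split}
A_g(\zeta)=A_E(\zeta)-\sum_{j\ge1}\langle z^jG,G\rangle\,\zeta^{-j}.
\end{equation}
To see this, replace $\sum_{l\ge j}g_l\zeta^l$ by $-\sum_{l<j}g_l\zeta^l$ in those terms of $A_g$ that have $j\le\deg G$. The sum in \eqref{split} will be cancelled on an arc with the help of the following function.

\begin{lemma}\label{bump}
There is $Q_0\in C^\infty(\bbT)$ with real Fourier coefficients, supported in $\bbT_-=\{\xi\in\bbT:\Real\xi\le0\}$, such that $\mcr Q_0>0$ on all of $\bbT$.
\end{lemma}

\begin{proof}
Let $\psi\ge0$ be smooth, even in $\theta=\arg\xi$, supported in $\bbT_-$, and not identically zero. Put $Q_0=\lambda\psi+i\,d\psi/d\theta$, so that $\widehat{Q_0}(j)=(\lambda-j)\widehat\psi(j)$. Then
\[
\mcr Q_0(\xi)=\sum_j(\lambda-|j|)\widehat\psi(j)\xi^j=\lambda\psi(\xi)+2\,\mathrm{p.v.}\!\int\frac{\psi(\eta)-\psi(\xi)}{|\eta-\xi|^2}\,d\sigma(\eta).
\]
The integral is continuous in $\xi$ and is positive wherever $\psi(\xi)=0$. By compactness, any large $\lambda$ will do.
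\end{proof}

\section{A Uniform Blaschke Condition}\label{s-general}

In part (A) we divide out a Blaschke product, as is done in the Hardy space (see, e.g., \cite[Section 4]{Hp}), and then use the classical energy delay inequality of Robinson.

\begin{proof}[Proof of Theorem \ref{general}(A)]
Let $p$ be an optimal approximant to $1/f$, and let $B$ be the Blaschke product formed with its zeros in $\bbD$. Then $q=p/B$ is a polynomial with $\deg q\le\deg p$. Put $h=qf$, which lies in $H^2$ because $\inf\omega_n>0$. Comparing $p$ with $B(0)q$ and cancelling the constant terms gives
\[
\sum_{n\ge1}\omega_n|(Bh)_n|^2\le|B(0)|^2\sum_{n\ge1}\omega_n|h_n|^2.
\]
Multiplication by $B$ is an isometry of $H^2$, and the first $l$ coefficients of $Bh$ depend only on the first $l$ coefficients of $h$. Hence $\sum_{n\ge l}|(Bh)_n|^2\ge\sum_{n\ge l}|h_n|^2$ for all $l$. The sequence $\omega_n'=\inf_{l\ge n}\omega_l$ is nondecreasing, and $\omega_n/K\le\omega_n'\le\omega_n$ for $n\geq1$. Summation by parts now shows that the left side above is at least $K^{-1}\sum_{n\ge1}\omega_n|h_n|^2$. So $|B(0)|\ge K^{-1/2}$, unless $h$ is constant, in which case $B$ is constant too. Finally, $|z_1\cdots z_k|\ge|B(0)|$.
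\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(B)]
There is a sequence of pairs $m<n$ along which $\omega_m/\omega_n\to\infty$. We may assume that $m\to\infty$: if $m$ stays bounded along a subsequence, then $\omega_n\to0$ there, and we replace $m$ by indices that grow slowly enough. By \eqref{ratio}, $n-m\to\infty$ as well.

Fix $\lambda>1$, let $c=\min\mcr Q_0$, and let $\chi$ be smooth, with $\chi(e^{i\theta})=1$ for $|\theta|\le\pi/4$ and $\chi=0$ on $\bbT_-$. Let $Q$ be a partial Fourier sum of $Q_0$ of such high order that $\mcr Q>c/2$ and $\|\chi Q\|_W<c/(4\lambda)$. By the Fej\'er--Riesz theorem there is a polynomial $G_0$ with $\int\xi^j|G_0|^2d\sigma=-\widehat Q(-j)$ for all $j\ge1$. Put
\[
g=z^mG_0-\lambda z^nG_0,\qquad r=\lambda^{-1/(n-m)},
\]
and let $Z$ consist of the points $re^{i\theta}$ with $|\theta|\le\pi/4$ and $(n-m)\theta\in2\pi\bbZ$. These are zeros of $g$.

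By \eqref{split} and \eqref{ratio}, the function $A_g/\omega_m+Q_+$ agrees on $Z$ with a Laurent polynomial $Q^*$ of bounded degree, and $Q^*\to Q$ coefficientwise along our sequence. Since $r\to1$, we eventually have
\[
\chi(e^{i\theta})Q^*(re^{i\theta})=\sum_je_je^{ij\theta},\qquad\sum_j|e_j|<\frac c{4\lambda}.
\]
Let $R(z)=\sum_je_j(z/r)^{[j]}$, where $[j]\in\{1,\dots,n-m\}$ is the residue of $j$ modulo $n-m$. Then $R=Q^*$ on $Z$, $R(0)=0$, and $|R|<c/4$ on $\bbT$. Lemma \ref{realize} applies with $M=\omega_m(Q_+-R)$. The product of the moduli of the points of $Z$ tends to $\lambda^{-1/4}$, and $\lambda$ was arbitrary.
\end{proof}

\section{Cauchy Transforms and the Lower Bound}\label{s-lower}

From now on we work in a fixed standard space of exponent $\gamma$. Constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on the space. It suffices to prove Theorem \ref{main} for large $k$, because $\rho_1^k\le\Lambda_k\le\rho_k^k<\infty$ for each $k$. We put
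\[
T=\log k.
\]

The norm is given by $\|g\|^2=\int|g|^2d\mu$, for a rotation invariant probability measure $\mu$ on $\bbD$. Let $\kappa(z)=\mu\{s:|s|>|z|\}$. In terms of $x=\log(1/|z|^2)$,
\[
\kappa=(1-e^{-x})^\gamma\ \text{ in }\mca^2_{\gamma-1},\qquad\kappa=\frac1{\Gamma(\gamma)}\int_0^xy^{\gamma-1}e^{-y}dy\ \text{ in }D_{-\gamma}.
\]
In both cases $\kappa/x^\gamma$ is a positive smooth function of $x\ge0$, and $\log\kappa$ is concave in $x$. Hence
\[
q:=-\partial\db\log\kappa\ge0,
\]
and for small $x$ we have $q\asymp x^{-2}$ and $x\,d\kappa/dx\asymp\kappa$.

We parametrize circles by $t=\log(1/x)$. Let $r_t$ be the radius of the circle with parameter $t$, and let $\bbE_t$ and $\bbP_t$ denote the mean and the normalized arc length on it. We write $R=r_T=e^{-1/(2k)}$, and $dA$ for normalized area measure.

Let $p$ be an optimal approximant to $1/f$ with at least $k$ zeros $z_j$, and let $g$ be $pf$ normalized so that $\|g\|=1$. Put
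\[
u=\kappa|g|^2,\qquad\qquad m(t)=\int_{|z|>r_t}|g|^2d\mu.
\]
For large $t_0$, comparison of the power series term by term gives
\begin{equation}\label{LP}
\begin{gathered}
\int_\bbD x\kappa|g'|^2dA\lesssim1,\qquad\int_{|z|>r_{t_0}}x\kappa|g'|^2dA\lesssim m(t_0),\\
\int_{t_0}^\infty\bbE_tu\,dt\lesssim m(t_0).
\end{gathered}
\end{equation}

\subsection{A differential inequality}
Define, for $\zeta\in\bbD$,
\[
\mcc(\zeta)=\int\frac z{z-\zeta}\,|g(z)|^2d\mu(z),\qquad\qquad H=\mcc-u.
\]
Applying \eqref{orth} to the polynomial $(p(z)-p(\zeta))/(z-\zeta)$ shows that $\mcc(\zeta)$ is a constant multiple of $p(\zeta)\int zf\bar g\,(z-\zeta)^{-1}d\mu$. So $\mcc/p$ is locally bounded. Also $\db\mcc=-\zeta|g|^2\,d\mu/dA=|g|^2\db\kappa$, whence
\begin{equation}\label{dbar}
\db H=-\kappa\,g\,\overline{g'}.
\end{equation}
For $0<S\le1$ put
\[
U_S=\log\Big(\frac{|H|^2}S+u\Big),\qquad\qquad d_S=\frac{|H|^2}{|H|^2+Su}.
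\]

\begin{lemma}\label{curv}
Near any $\zeta_0\in\bbD\setminus\{0\}$, the function $U_S$ is the sum of $\nu\log|\zeta-\zeta_0|^2$ and a smooth function. The integer $\nu\geq0$ does not depend on $S$, and it is at least the multiplicity of $\zeta_0$ as a zero of $p$. Away from these logarithmic singularities,
\begin{equation}\label{curvineq}
\partial\db U_S\ge-q+q\,d_S-\kappa|g'|^2/S.
\end{equation}
\end{lemma}

\begin{proof}
Choose a smooth local solution of $\db V=\kappa\overline{g'}$. By \eqref{dbar}, $H+gV$ is holomorphic. Let $\nu$ be the smaller of the orders of vanishing of $g$ and $H+gV$ at $\zeta_0$. After division by $(\zeta-\zeta_0)^\nu$, the functions $H$ and $g$ are smooth and do not both vanish at $\zeta_0$. Since $H/p$ and $g/p$ are locally bounded, the first two assertions follow.

By continuity it suffices to prove \eqref{curvineq} where $g\ne0$. Let $Y=H/g$ and $N=|Y|^2/(S\kappa)$, so that
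\[
U_S=\log|g|^2+\log\kappa+\log(1+N),\qquad d_S=N/(1+N).
\]
Put $Y_1=\kappa\,\partial(Y/\kappa)$ and $Y_2=\db Y=-\kappa\overline{g'}$. Then $\partial(Y_2/\kappa)=0$, and consequently $\db Y_1=qY$. With $a=|Y_1|/\sqrt{S\kappa}$ and $b=|Y_2|/\sqrt{S\kappa}$ we obtain
\[
\partial N=\frac{Y_1\overline Y+Y\overline{Y_2}}{S\kappa},\qquad|\partial N|^2\le N(a+b)^2,\qquad\partial\db N=qN+a^2+b^2.
\]
Therefore
\[
\partial\db\log(1+N)\ge q\,d_S+\frac{a^2+b^2-2Nab}{(1+N)^2}\ge q\,d_S+\frac{1-N}{1+N}\,b^2\ge q\,d_S-b^2,
\]
and $b^2=\kappa|g'|^2/S$.
\end{proof}

At the origin $U_S$ is finite, since $g(0)\neq0$. In $D_{-\gamma}$ the functions $\kappa$ and $U_S$ need not be smooth there, but they are $C^1$ with locally square integrable second derivatives, which is enough for Green's formula.

By Lemma \ref{curv}, the function $\Sigma=\partial\db U_1+q+\kappa|g'|^2$, computed pointwise, is nonnegative. Let
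\[
D=\int_{|z|<R}\log\frac{R^2}{|z|^2}\;\Sigma\,dA\ge0,\qquad\qquad\delta=\min\Big(1,\frac{1+D}T\Big).
\]
Green's formula for $\log\kappa$ gives $\int_{|z|<R}\log(R^2/|z|^2)\,q\,dA=-\log\kappa(R)=\gamma T+O(1)$. Also $H(0)=1-|g(0)|^2$, so $U_1(0)\ge\log\frac34$. Green's formula for $U_1$ and \eqref{LP} now yield
\begin{equation}\label{jensen}
\sum_j\log^+\frac{R^2}{|z_j|^2}\le\gamma T-D+\bbE_TU_1+O(1).
\end{equation}
The term $\gamma T$ accounts for the power $k^{-\gamma/2}$. To gain the factor $\log k$, we show that $\bbE_TU_1$ is very negative unless $D$ is large.

\subsection{A circle on which $\mcc$ is small}
For $|\zeta|=r=r_t$ put
\[
\Pi(\zeta)=\int_{|z|>r}\frac{|z|^2-r^2}{|z-\zeta|^2}|g|^2d\mu,\qquad\Pi^*(\zeta)=\int_{|z|<r}\frac{r^2-|z|^2}{|z-\zeta|^2}|g|^2d\mu.
\]
These functions are nonnegative, their means are $m(t)$ and $1-m(t)$, and $2\Real\mcc=1+\Pi-\Pi^*$. Thus $\Pi^*\ge1-2\min(|\mcc|,1)$, and
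\begin{equation}\label{mass}
m(t)\le2\,\bbE_t\min(|\mcc|,1).
\end{equation}

\begin{lemma}\label{goodcircle}
There is $t<T$ with $m(t)\lesssim\delta$ and $\bbE_t\min(|\mcc|,1)^{1/2}\lesssim\delta$.
\end{lemma}

\begin{proof}
Let $t_0\in\{T/5,2T/5,3T/5\}$, and let $I$ be the middle third of $[t_0,t_0+T/5]$. We claim that
\begin{equation}\label{weak}
\frac1{|I|}\int_I\bbP_t(|\mcc|>2S)\,dt\lesssim\delta+\frac{m(t_0)}{ST},\qquad T^{-2}\le S\le1.
\end{equation}
The function $V=U_S-U_1=-\log(1-(1-S)d_S)$ has no singularities, and $0\le V\le d_S\log(1/S)$ by convexity. By \eqref{curvineq},
\[
q\,d_S\le\partial\db V+\Sigma+\kappa|g'|^2/S.
\]
Choose a smooth $\chi(t)\in[0,1]$, supported in $[t_0,t_0+T/5]$ and equal to $1$ on $I$, with $|\chi'|\lesssim T^{-1}$ and $|\chi''|\lesssim T^{-2}$. Integrate the last inequality against $x\chi^2dA$. On the support of $\chi$ we have $x\le2\log(R^2/|z|^2)$. Integration by parts and \eqref{LP} give
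\[
\int\chi^2\,\bbE_td_S\,dt\lesssim\Big|\int\big((\chi^2)''-(\chi^2)'\big)\bbE_tV\,dt\Big|+D+\frac{m(t_0)}S.
\]
The first term on the right is
\[
\lesssim\frac{\log T}T\Big(1+\int\chi\,\bbE_td_S\,dt\Big)\lesssim\frac{\log T}{\sqrt T}\Big(1+\int\chi^2\,\bbE_td_S\,dt\Big),
\]
so it can be absorbed. Hence $\int_I\bbE_td_S\,dt\lesssim1+D+m(t_0)/S$. If $|\mcc|>2S$, then either $u>S$ or $d_S>1/2$. So \eqref{weak} follows from Chebyshev's inequality and \eqref{LP}.

Integrate \eqref{weak} in $S$, and recall that $m$ is decreasing and $\delta\ge1/T$. By \eqref{mass},
\[
m(t_0+T/5)\lesssim\delta+m(t_0)\frac{\log T}T.
\]
Two applications of this give $m(3T/5)\lesssim\delta$. Now take $t_0=3T/5$ and integrate \eqref{weak} against $S^{-1/2}dS$. The average of $\bbE_t\min(|\mcc|,1)^{1/2}$ over $I$ is
\[
\lesssim\frac1T+\delta+\frac\delta T\int_{T^{-2}}^1S^{-3/2}dS\lesssim\delta,
\]
and a suitable $t\in I$ exists.
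\end{proof}

\subsection{A Beurling-type estimate}
The square root used in the next proof is the barrier familiar from Beurling's estimate of harmonic measure in a slit disk.

\begin{lemma}\label{gain}
We have $\bbE_TU_1\le2\log\delta+O(1)$.
\end{lemma}

\begin{proof}
Fix $t$ as in Lemma \ref{goodcircle}, let $r=r_t$, and define
\[
W(\zeta)=\int\frac{\zeta\bar z}{\max(r,|z|)^2-\zeta\bar z}\,|g(z)|^2d\mu(z),\qquad|\zeta|\le r.
\]
This function is continuous on the closed disk and holomorphic inside, with $W(0)=0$ and $\Real W\ge-1/2$. Comparing kernels separately for $|z|<r$ and $|z|>r$ shows that
\[
W=\Pi-\overline{\mcc}\qquad\text{on }|\zeta|=r.
\]
Let $b=W/(1+W)$ and $b_0=\Pi/(1+\Pi)$. Then $|b|\le1$, and $|b-b_0|\le2\min(|\mcc|,1)$ on the circle. The function $\Phi(y)=|\Real\sqrt y|$ is subharmonic and H\"older continuous of order $1/2$ on $\bbC$, and it vanishes for $y\le0$. For $0<s<1$, therefore,
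\[
\sqrt s=\Phi(s-b(0))\le\bbE_t\Phi(s-b)\le\sqrt s\;\bbP_t(b_0<s)+O(\delta).
\]
Thus $\bbP_t(b_0\ge s)\lesssim\delta/\sqrt s$, which gives $\bbE_tb_0^{1/8}\lesssim\delta^{1/4}$. Since $\Pi^{1/8}\lesssim b_0^{1/8}+\Pi$ and $\bbE_t\Pi=m(t)\lesssim\delta$, we get $\bbE_t\Pi^{1/8}\lesssim\delta^{1/4}$.

Let $P$ denote the Poisson integral from the circle $|z|=R$. By subharmonicity, the Poisson integral of $|g|^2$ from any larger circle dominates $P[|g|^2]$. Hence $\Pi\ge\kappa(R)P[|g|^2]=P[u]$ on $|\zeta|=r$. By Jensen's inequality,
\begin{equation}\label{ubound}
\bbE_Tu^{1/8}=\bbE_tP[u^{1/8}]\le\bbE_t\Pi^{1/8}\lesssim\delta^{1/4},\qquad\bbE_Tu=\bbE_tP[u]\lesssim\delta.
\end{equation}

It remains to estimate $\mcc$ on $|\zeta|=R$. Let $\nu$ be the restriction of $|g|^2d\mu$ to a disk or annulus centered at $0$. On any circle centered at $0$, the mean of $|\int z(z-\zeta)^{-1}d\nu|^{1/2}$ is $\lesssim\|\nu\|^{1/2}$. Indeed, the parts of $\nu$ on the two sides of the circle contribute functions that are holomorphic on the opposite side and take values in a half-plane, so Kolmogorov's inequality applies (see \cite[Chapters 3 and 4]{Du}). In particular $\bbE_t|\mcc|^{1/2}\lesssim1$. Since $\bbP_t(|\mcc|>1)\lesssim\delta$, the Cauchy--Schwarz inequality gives $\bbE_t|\mcc|^{1/4}\lesssim\delta^{1/2}$.

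Write $\mcc=\mcc_1+\mcc_2$, where $\mcc_1$ is the integral over $|z|<r$. On every circle the mean of $|\mcc_2|^{1/4}$ is $\lesssim m(t)^{1/4}\lesssim\delta^{1/4}$. The function $\mcc_1$ is holomorphic in $|\zeta|>r$, including at $\infty$, so
\[
\bbE_T|\mcc_1|^{1/4}\le\bbE_t|\mcc_1|^{1/4}\le\bbE_t|\mcc|^{1/4}+\bbE_t|\mcc_2|^{1/4}\lesssim\delta^{1/4}.
\]
Hence $\bbE_T|\mcc|^{1/4}\lesssim\delta^{1/4}$. Finally, $e^{U_1/8}\lesssim|\mcc|^{1/4}+u^{1/8}+u$. With \eqref{ubound} this gives $\bbE_Te^{U_1/8}\lesssim\delta^{1/4}$, and Jensen's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
We have
\[
\log\frac1{|z_j|^2}\le\log^+\frac{R^2}{|z_j|^2}+\frac1k.
\]
By \eqref{jensen} and Lemma \ref{gain},
\[
\sum_{j=1}^k\log\frac1{|z_j|^2}\le\gamma T-2\log T+\big(2\log(1+D)-D\big)+O(1).
\]
The expression in parentheses is bounded above. Hence $|z_1\cdots z_k|\gtrsim k^{-\gamma/2}\log k$.
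\end{proof}

\section{Approximants with Many Zeros}\label{s-upper}

We now place $k$ zeros close to one circle, leaving a gap of length about $\delta=1/\log k$ near the point $1$. A family of smooth functions on $\bbT$, indexed by a small $\delta>0$, will be called \emph{tame} if its derivatives of each order $j\geq0$ are bounded by $\delta^{-C_j}$. The letters $u$, $m$, $q$ and $R$ no longer have the meanings given to them in Section \ref{s-lower}.

\subsection{The low frequencies}

\begin{prop}\label{low}
For small $\delta>0$ there are a tame holomorphic function $G$ and a tame function $Q$ with real Fourier coefficients such that
\begin{itemize}
\item[(a)] $\langle z^jG,G\rangle=-\widehat Q(-j)$ for all $j\ge1$;
\item[(b)] $Q(e^{i\theta})=0$ for $4\delta\le|\theta|\le\pi$, and $\mcr Q\gtrsim\delta^2$ on $\bbT$;
\item[(c)] $|G(e^{i\theta})|\lesssim|\theta|^{-\gamma}$ for $|\theta|\le\pi$.
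\end{itemize}
\end{prop}

We obtain $G$ by perturbing the extremal function, in the sense of Hedenmalm (see \cite[Chapter 3]{HKZ}), of a zero of high multiplicity at $1-\delta$.

\begin{proof}
\emph{Step 1: a change of variables.} Let $\mu_0$ and $\omega^0$ be the measure and the weight of $\mca^2_{\gamma-1}$. Up to a constant factor, which can be absorbed into $G$, we have $\mu=h\mu_0$. Here $h=1$ for $\mca^2_{\gamma-1}$, and
\[
h(z)=\Big(\frac{\log(1/|z|^2)}{1-|z|^2}\Big)^{\gamma-1}
\]
for $D_{-\gamma}$. In both cases $h$ is integrable and $|h-1|\lesssim1-|z|^2$ for $|z|\ge1/2$.

We will choose a large constant $N$ and a small constant $\eta>0$, and then take $\delta$ small. Put $a=1-\delta$, $m=\lceil N/\delta\rceil$, and
\[
\varphi(w)=\frac{a-w}{1-aw},\qquad\tilde h=h\circ\varphi,\qquad U\psi=(\psi\circ\varphi)\Big(\frac{\sqrt{1-a^2}}{1-aw}\Big)^{\gamma+1}.
\]
Then $U$ is an involution, and $\int|\psi|^2h\,d\mu_0=\int|U\psi|^2\tilde h\,d\mu_0$. The Bergman space of the measure $d\tau=|w|^{2m}d\mu_0/\omega_m^0$ has reproducing kernel $F(w\bar s)$, where
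\[
F(x)=\sum_{n\ge0}\lambda_nx^n,\qquad\lambda_n=\frac{\omega^0_m}{\omega^0_{m+n}}=\frac{(m+\gamma+1)_n}{(m+1)_n}\lesssim(1+n)^\gamma.
\]
Euler's transformation and integral formula for $F={}_2F_1(1,m+\gamma+1;m+1;\cdot)$ give
\[
(1-x)F(x)=m\int_0^1t^{m-1}\Big(\frac{1-tx}{1-x}\Big)^\gamma dt,\qquad x\notin[1,\infty).
\]
It follows that
\begin{align}
|(1-x)F(x)|&\lesssim\Big(1+\frac1{m|1-x|}\Big)^\gamma,&&|x|<1,\label{F1}\\
(1-x)F(x)&=1+O(1/m),&&|x|\le2,\ \Real x\le\tfrac12.\label{F2}
\end{align}

\emph{Step 2: an integral equation.} Let $Q_0$ be as in Lemma \ref{bump}, and define
\[
v=-\eta\,\overline{(1-aw)Q_0}\ \text{ on }\bbT,\qquad u_0(w)=F(aw)+\sum_{n\ge0}\lambda_n\widehat v(n)w^n.
\]
The last sum is $O(\eta)$ in $C^1(\overline\bbD)$. Let $X$ be the Banach space of holomorphic functions on $\bbD$ with norm $\sup|(1-aw)u(w)|$. By \eqref{F1}, $\|u_0\|_X\lesssim1$. Put
\[
\mck u(w)=\int F(w\bar s)\,u(s)\,(\tilde h(s)-1)\,d\tau(s).
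\]
We claim that
\begin{equation}\label{kernel}
|1-aw|\int|F(w\bar s)|\,\frac{|\tilde h(s)-1|}{|1-as|}\,d\tau(s)\lesssim\frac{\log N}N,\qquad w\in\bbD.
\end{equation}

On the disk $\Delta=\{|\varphi|<1/2\}$ we have $1-|s|\asymp|1-as|\asymp\delta$, $|1-w\bar s|\asymp|1-aw|$, and $d\tau\lesssim\delta^{-1}N^\gamma e^{-cN}dA$. Since $\int_\Delta|\tilde h-1|dA\lesssim\delta^2$, this disk contributes $O(N^\gamma e^{-cN})$.

Off $\Delta$ we use the coordinates $y=m(1-|s|^2)$ and $\theta=\arg s$, in which
\begin{equation}\label{density}
|\tilde h-1|\,d\tau\lesssim\frac\delta m\,\frac{y^\gamma e^{-y}}{|1-as|^2}\,dy\,d\theta.
\end{equation}
By \eqref{F1} and the inequality $|1-aw|\le|1-w\bar s|+|1-as|$,
\[
|1-aw|\,|F(w\bar s)|\lesssim\Big(1+\frac1y\Big)^\gamma\Big(1+\frac{|1-as|}{|1-w\bar s|}\Big).
\]
Moreover $|1-as|\gtrsim\delta+|\theta|$ and $|1-w\bar s|\gtrsim y/m+|\theta-\arg w|$, with angles measured modulo $2\pi$. Splitting the integral at $|\theta-\arg w|=\delta$, we find
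\[
\int\Big(\frac1{|1-as|^3}+\frac1{|1-as|^2|1-w\bar s|}\Big)d\theta\lesssim\delta^{-2}\log\Big(2+\frac Ny\Big).
\]
So the complement of $\Delta$ contributes
\[
\lesssim\frac1{m\delta}\int_0^\infty(1+y)^\gamma e^{-y}\log\Big(2+\frac Ny\Big)dy\lesssim\frac{\log N}N,
\]
and \eqref{kernel} is proved.

For large $N$, then, $\|\mck\|_{X\to X}\le1/2$, and the equation $u+\mck u=u_0$ has a solution with $\|u\|_X\lesssim1$. Its Taylor coefficients are real, by symmetry. By the reproducing property,
\begin{equation}\label{repro}
\int\psi\,\bar u\,\tilde h\,d\tau=\int\psi\,\overline{u_0}\,d\tau=\psi(a)+\int\psi\,\bar v\,d\sigma
\end{equation}
for polynomials $\psi$, and hence for all $\psi\in H^\infty$. Define $G$ and $Q$ by
\[
UG=(\delta/\omega_m^0)^{1/2}w^mu,\qquad\tilde Q=-\delta u\bar v=\delta\eta\,(1-aw)u\,Q_0,\qquad Q=(\tilde Q\circ\varphi)|\varphi'|.
\]

\emph{Step 3: tameness, \textup{(a)} and \textup{(c)}.} Let $\Theta=\varphi^m$ and $\Omega G=\sum\omega_nG_nz^n$. By \eqref{repro}, for every polynomial $\psi$,
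\[
\langle\Theta\psi,\Omega G\rangle_{H^2}=\langle\Theta\psi,G\rangle=(\delta\omega^0_m)^{1/2}\Big((U\psi)(a)+\int(U\psi)\bar v\,d\sigma\Big).
\]
After a change of variables on $\bbT$, the right side is $\langle\psi,V\rangle_{H^2}$ for a tame holomorphic $V$. So $\Omega G-\Theta V$ lies in $H^2\ominus\Theta H^2$, and its $H^2$ norm is at most a power of $1/\delta$. Each element of $H^2\ominus\Theta H^2$ has the form $(q\circ\varphi)\sqrt{1-a^2}/(1-az)$, where $q\in\mcp_{m-1}$ has the same $H^2$ norm as that element. Hence $\Omega G$ is tame. Since $1/\omega_n\lesssim(1+n)^\gamma$, so is $G$, and then so are $u$ and $Q$.

Taking $\psi=\varphi^ju$ in \eqref{repro}, and noting that $\varphi(a)=0$, we get
\[
\langle z^jG,G\rangle=\delta\int\varphi^ju\bar v\,d\sigma=-\int\varphi^j\tilde Q\,d\sigma=-\widehat Q(-j),
\]
which is (a). Since $1-a\varphi(z)=(1-a^2)/(1-az)$ and $\omega^0_m\asymp\delta^\gamma$ for fixed $N$, the bound $\|u\|_X\lesssim1$ gives
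\[
|G(z)|^2\lesssim\delta^{1-\gamma}\cdot\frac{|1-az|^2}{\delta^2}\cdot\frac{\delta^{\gamma+1}}{|1-az|^{2\gamma+2}}=|1-az|^{-2\gamma}.
\]
This implies (c).

\emph{Step 4: proof of \textup{(b)}.} For $w\in\bbT_-$ we have $|1-\varphi(w)|\le2\delta$, which gives the assertion about the support. Write $\mck u=u_1+u_2$, where $u_1$ is the integral over $|1-s|<1/4$. By \eqref{F2} and by \eqref{kernel} with $w=0$, the function $u_1$ is holomorphic and $O(N^{-1}\log N)$ in a fixed neighborhood of $\bbT_-$. By \eqref{F1} and \eqref{density}, $|u_2|\lesssim(\delta/m)\log m\lesssim\delta$. The derivative of $u_2=u_0-u-u_1$ on $\bbT_-$ is at most a power of $1/\delta$. Using \eqref{F2} once more, we conclude that
\[
(1-aw)u=1+e_1+e_2\qquad\text{on }\bbT_-,
\]
where $\|e_1\|_{C^1}\lesssim\eta+N^{-1}\log N+\delta$, $\|e_2\|_\infty\lesssim\delta$, and $\|e_2'\|_\infty\le\delta^{-C}$.

The singular integral formula for the conjugate function gives
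\[
\|\mcr Y\|_\infty\lesssim\|Y\|_\infty\log(1/\varepsilon)+\varepsilon\|Y'\|_\infty,\qquad0<\varepsilon\le1/2.
\]
Apply this to $Q_0e_1$ with $\varepsilon=1/2$, and to $Q_0e_2$ with $\varepsilon=\delta^{C+1}$. We obtain
\[
\frac{\mcr\tilde Q}{\delta\eta}=\mcr Q_0+O\Big(\eta+\frac{\log N}N\Big)+o(1),\qquad\delta\to0,
\]
where the constant in $O(\cdot)$ does not depend on $N$ or $\eta$. Fix $N$ and $\eta$ so that $\mcr\tilde Q\gtrsim\delta$ for small $\delta$.

The real function $\mcr Q$ is characterized by $\int\bar\psi\,\mcr Q\,d\sigma=\int\bar\psi\,Q\,d\sigma$ for all $\psi\in H^\infty$. Hence $\mcr Q=((\mcr\tilde Q)\circ\varphi)|\varphi'|$. Since $|\varphi'|\ge\delta/2$ on $\bbT$, (b) follows.
\end{proof}

\subsection{The high frequencies}
Take $\delta=1/T=1/\log k$ in Proposition \ref{low}. We call a quantity \emph{negligible} if it is $O(k^{-n})$ for every $n$. Let $d=\lfloor\sqrt k\rfloor$, and let $Y^\flat$ be the Laurent polynomial $\sum_{|j|\le d}\widehat Y(j)z^j$. If $Y$ is tame, then $Y-Y^\flat$ and each of its derivatives are negligible on $\bbT$. We will also use the following fact.

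\begin{itemize}
\item[($*$)] If a tame $Y$ vanishes on an arc containing $\xi$, then $Y^\flat(z)$ is negligible for $|z-\xi|\le k^{-3/4}$.
\end{itemize}

\noindent To see this, expand $Y^\flat(\xi e^w)$ in powers of $w$. Each Taylor coefficient is negligible, and the remainder of order $n$ is $O((d|w|)^n\|Y\|_W)=O(k^{-n/4}T^C)$.

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
For those $j\ge1$ with $2^{-j}\pi\ge4\delta$, of which there are $O(\log T)$, let
\[
I_j=\{e^{i\theta}:2^{-j}\pi\le|\theta|\le2^{1-j}\pi\}.
\]
Let $I_j'$ be the set of points of $I_j$ at distance at least $\delta^2$ from $\bbT\setminus I_j$. Choose $\chi_j$, tame uniformly in $j$, with $0\le\chi_j\le1$, supported in $I_j$ and equal to $1$ on $I_j'$. With constants $b$ and $b'$ to be fixed, put
\[
L_j=\frac\gamma2T-\log T-\gamma j\log2-b,\qquad\ell=\frac{L_0-b'}k,\qquad r=e^{-\ell},\qquad n_j=\Big\lfloor\frac{L_j}\ell\Big\rfloor.
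\]
Then $n_j/k\to1$ uniformly in $j$, and $r^{-n_j}\le e^{L_j}$. Define polynomials
\[
P=1-\sum_j(z/r)^{n_j}\chi_j^\flat,\qquad E_j=-(z/r)^{n_j}\chi_j^\flat G^\flat,\qquad E=\sum_jE_j,
\]
and let $g=G^\flat P=G^\flat+E$.

\smallskip
\emph{The zeros.} Consider the points $\zeta_0=r\xi$ with $\xi\in I_j'$ and $\xi^{n_j}=1$ for some $j$. We have $\sum2^{-j}=1-O(1/T)$ and $\sum j2^{-j}\le2$. So for large $k$ the number of these points is at least
\[
\sum_j\big(n_j(2^{-j}-O(\delta^2))-2\big)\ge\frac{L_0-C}\ell,
\]
where $C$ does not depend on $b$ or $b'$. Take $b'=C$, so that there are at least $k$ of them.

By ($*$), on the disk $|z-\zeta_0|\le k^{-3}$ the polynomial $P$ differs negligibly from $1-(z/r)^{n_j}$. By Rouch\'e's theorem it has a zero in that disk. Let $Z$ consist of $k$ such zeros. Their arguments are at least $1/k$ apart, and $1-|\zeta|\asymp T/k$ for $\zeta\in Z$.

\smallskip
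\emph{Interpolation.} Let $\zeta\in Z$. Since $|\zeta|^{-d}\lesssim1$, formula \eqref{split} and Proposition \ref{low}(a) show that, up to a negligible error,
\[
A_g(\zeta)=A_E(\zeta)+\sum_{j=1}^d\widehat Q(-j)\zeta^{-j}=A_E(\zeta)+Q^\flat(\zeta)-(Q^\flat)_+(\zeta).
\]
By ($*$) and Proposition \ref{low}(b), $Q^\flat(\zeta)$ is negligible. Hence the numbers
\[
\varepsilon_\zeta=A_g(\zeta)-A_E(\zeta)+(Q^\flat)_+(\zeta)
\]
are negligible. Let $B_\zeta$ be the Blaschke product with zeros $Z\setminus\{\zeta\}$. The spacing of $Z$ gives
\[
|B_\zeta(\zeta)|^{-2}=\prod_{\zeta'\ne\zeta}\Big(1+\frac{(1-|\zeta|^2)(1-|\zeta'|^2)}{|\zeta-\zeta'|^2}\Big)\le\prod_{n\ge1}\Big(1+\frac{CT^2}{n^2}\Big)^2\le k^{C'}.
\]
So the function $R(z)=\sum_{\zeta\in Z}\varepsilon_\zeta\,zB_\zeta(z)/(\zeta B_\zeta(\zeta))$ is negligible on $\overline\bbD$. Put
\[
M=(Q^\flat)_+-A_E-R.
\]
Then $A_g+M=0$ on $Z$, and $M(0)=\widehat Q(0)-\|E\|^2$ is real.

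\smallskip
\emph{Positivity.} If $E=\sum e_lz^l$, then
\[
\mcr A_E(\xi)=\sum_{l,l'}\omega_{\min(l,l')}\,e_l\overline{e_{l'}}\,\xi^{l-l'}.
\]
The frequencies of $E_j$ lie within $2d$ of $n_j$. Moreover $\omega_l\asymp k^{-\gamma}$ and $\omega_l/\omega_{l+1}=1+O(1/k)$ for $l\asymp k$. In the terms coming from $E_i$ and $E_j$, we may therefore replace $\omega_{\min(l,l')}$ by $\omega_{\min(n_i,n_j)}$ with relative error $O(d/k)$. This gives
\[
|\mcr A_E|\lesssim k^{-\gamma}\Big(\sum_j|E_j|\Big)^2+\frac dk\,k^{-\gamma}\Big(\sum_j\|E_j\|_W\Big)^2\qquad\text{on }\bbT.
\]
The second term is $O(k^{-1/2}T^C)=o(\delta^2)$. By Proposition \ref{low}(c), up to a negligible error,
\[
|E_j|\le e^{L_j}\chi_j|G|\lesssim e^{L_j}2^{\gamma j}\chi_j=e^{-b}k^{\gamma/2}\delta\chi_j.
\]
Since $\sum\chi_j\le1$, we get $|\mcr A_E|\le Ce^{-2b}\delta^2+o(\delta^2)$, with $C$ independent of $b$. On the other hand, $\mcr Q\gtrsim\delta^2$. Fixing $b$ large enough, we have $\mcr M>0$ for all large $k$.

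By Lemma \ref{realize}, $Z$ is the zero set of an optimal approximant. Hence
\[
\rho_k^k\le(r+k^{-3})^k\lesssim e^{-L_0+b'}\lesssim k^{-\gamma/2}\log k.\qedhere
\]
\end{proof}

\section{Concluding Remarks}\label{s-remarks}

\subsection{} Theorem \ref{main} determines $\Lambda_k$ and $\rho_k^k$ only up to constant factors. We do not know whether $\Lambda_kk^{\gamma/2}/\log k$ has a limit, nor the exact value of $\rho_k$ for any $k\ge2$ in a standard space. The exact constants are likely to distinguish $D_{-\gamma}$ from $\mca^2_{\gamma-1}$, as one expects from the case $k=1$ in \cite{Jacobi}.

\subsection{} The problem in \cite[Section 8.5]{Jacobi} of describing all possible zero sets remains open. Theorem \ref{main} gives a necessary condition of sharp order, and Lemma \ref{realize} gives a sufficient one.

\subsection{} Our two bounds arrive at the factor $\log k$ from the same balance. A gap of length $\delta$ loses a proportion $\delta$ of the Blaschke sum, while the positive density $\mcr Q$ that it provides is of order $\delta^2$. This suggests that $\Lambda_k\asymp\sqrt{\omega_k}\,\log(1/\omega_k)$ for other regularly decreasing weights that tend to $0$. We have proved this only for the standard spaces.

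\end{document}
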